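# The Heegaard genus of generalized Takahashi manifolds and of cyclic branched covers of two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulazzani and Vesnin showed that the $n$-fold cyclic branched cover of a two-bridge knot of genus $m$ is a generalized Takahashi manifold, and deduced a presentation of its fundamental group on $n$ generators. The best general bound for its Heegaard genus has been $n-1$. We lower this to $n-\max\{1,\lfloor n/(2m+1)\rfloor\}$ and prove that the new bound is attained for every $n\ge2$ and every $m$. More generally, we determine the Heegaard genus of all generalized Takahashi manifolds with $n\ge 3$ and sufficiently long surgery slopes. Both results come from a combinatorial formula for the Heegaard genus of double branched covers.

## 1. Introduction

Write $g(M)$ for the Heegaard genus of $M$, $\operatorname{rk}(M)$ for the rank of $\pi_1M$, and $\Sigma_n(K)$ for the $n$-fold cyclic branched cover of $K$. A Heegaard splitting of genus $g$ gives a balanced presentation of $\pi_1M$ on $g$ generators.

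Every two-bridge knot, and every oriented non-split two-bridge link, has a Conway form $[2q_1,\dots,2q_N]$ with $q_i\neq0$ and antiparallel strands in each twist region [BZ, Ch. 12]. For a knot of genus $m$ we have $N=2m$. For a two-component link $N$ is odd.

### Previous results

Mulazzani and Vesnin [MV1] defined the generalized Takahashi manifolds $T_{n,m}$ by rational surgery on a link with $2mn$ components. In the numbering of the arXiv version, they proved the following.

* $\pi_1T_{n,m}$ has a balanced presentation on $2mn$ generators (Theorem 1).
* $T_{n,m}$ is the double branched cover of a closed rational braid (Theorem 3).
* $\Sigma_n(K)$ is a manifold $T_{n,m}$ for every two-bridge knot $K$ of genus $m$ (Theorem 8).
* Consequently $\pi_1\Sigma_n(K)$ has a cyclic presentation on $n$ generators (Theorem 10).

Heegaard splittings of genus $2mn$ for the periodic manifolds $T_{n,m}$ were given in [CMV]. Other $n$-generator descriptions of $\Sigma_n(K)$ are in [Mi, GM, CFLPP]. The best general bound I know of is
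$$g(\Sigma_n(K))\le n-1,$$
obtained by lifting the bridge sphere. It is recorded in [MV2, §4], together with improvements for two special families.

Homology cannot give a lower bound above $2m$. For unbranched cyclic covers of non-fibred knots, the rank is known to grow linearly [DFV], but that work does not determine the rate.

### New results

Put
$$\gamma(n,m)=n-\max\Big\{1,\Big\lfloor \frac n{2m+1}\Big\rfloor\Big\}=\min\Big\{n-1,\Big\lceil\frac{2mn}{2m+1}\Big\rceil\Big\}.$$

**Theorem A.** *Let $K=[2q_1,\dots,2q_{2m}]$ be a two-bridge knot and let $n\ge2$.*

1. *$g(\Sigma_n(K))\le\gamma(n,m)$.*
2. *If all $|q_i|\ge144mn^2$, then $g(\Sigma_n(K))=\gamma(n,m)$.*
3. *If the $q_i$ are odd and have a common divisor greater than $1$, then for every multiple $n$ of $2m+1$,*
$$\operatorname{rk}(\Sigma_n(K))=g(\Sigma_n(K))=\frac{2mn}{2m+1}.$$
4. *If $m=1$, $|q_1|,|q_2|\ge3$ and $n\ge5$, then*
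$$\lfloor 2n/3\rfloor\le \operatorname{rk}(\Sigma_n(K))\le g(\Sigma_n(K))\le\lceil 2n/3\rceil.$$

*In contrast, if $K=[2q_1,\dots,2q_N]$ is a link with $N\ge3$ odd and all $|q_i|\ge72Nn^2$, then $g(\Sigma_n(K))=n-1$.*

In particular, for every two-bridge knot the lifted bridge sphere fails to have minimal genus once $n\ge4m+2$.

**Theorem B.** *For $n\ge2$, every generalized Takahashi manifold $T_{n,m}$, periodic or not, has Heegaard genus at most $mn$. This bound is sharp even for the rank.*

*For $n\ge3$ there is a constant $C(n,m)$ with the following property. If every surgery coefficient $p/q$ satisfies $|p|+|q|\ge C(n,m)$, then $g(T_{n,m})$ equals the combinatorial number $c(G,\mu)$ defined in §2. In particular,*
$$g(T_{n,m})=\begin{cases}mn&\text{if all }|p|,|q|\ge2,\\ \gamma(n,m)&\text{if all }|p|=1,\\ 2m&\text{if all }|q|=1.\end{cases}$$

Both theorems rest on a general formula. Given a plane graph $G$, insert a rational tangle of slope $\mu_e$ at each vertex $e$ of its medial graph. Let $M(G,\mu)$ be the double branched cover of the resulting link.

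**Theorem C.** *If $G$ is connected and has no loops or bridges, then $g(M(G,\mu))\le c(G,\mu)$. If $G$ is simple and 3-connected, equality holds whenever every $\mu_e$ lies outside a finite set of slopes depending only on $G$.*

Some hypothesis on the coefficients is necessary in Theorem A(2), since $g(\Sigma_n(K))\le2m$ when all $|q_i|=1$. The threshold in A(2) depends on $n$, whereas A(3) and A(4) concern a fixed knot and infinitely many $n$. I do not prove that rank equals genus under the hypothesis of A(2).

**Sources of the methods.** Heegaard diagrams built from Tait graphs appear in [Gr]. Section 4 adapts Gabai's thin position argument [Ga], in the way Rieck [Ri] used it for Dehn fillings. It also uses doubly parallel arcs as in [GL]. It was known that each core of a long filling is individually isotopic into a Heegaard surface of bounded genus [MR, Ri, FP]. Otal, Souto and Breslin have related results on short geodesics; see [Br]. We need a simultaneous statement and prove it in full. The cocycle argument in §7 is a form of the Lustig–Moriah method [LM].

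## 2. Manifolds from plane graphs

Let $G\subset S^2$ be a connected graph without loops or bridges. Let $E$ be its edge set and $G^*$ its dual, and write $e^*$ for the edge dual to $e$. Orient all edges.

Let $P$ be a 3-ball whose boundary is tiled by

* a black polygon for each vertex of $G$,
* a white polygon for each vertex of $G^*$,
* a square for each $e\in E$.

Two opposite sides of the square of $e$ lie on the black polygons at the ends of $e$. The other two lie on the white polygons at the ends of $e^*$. Thus $P$ is the medial polyhedron of $G$ with its vertices truncated.

Take four copies $P_{ij}$, $i,j\in\{0,1\}$. Glue $P_{0j}$ to $P_{1j}$ by the identity on the black polygons, and $P_{i0}$ to $P_{i1}$ by the identity on the white polygons. The result is an orientable manifold $X$ with one boundary torus $\partial_eX$, made of four squares, for each $e\in E$.

This torus has a basis $x_e,x_e^*$. The curve $x_e\subset P_{00}\cup P_{10}$ crosses the black sides of the squares, and $x_e^*\subset P_{00}\cup P_{01}$ crosses the white sides. Let $M(G,\mu)$ be obtained by attaching solid tori $V_e$ with meridians $\mu_e\in H_1(\partial_eX)$.

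The involution $P_{ij}\mapsto P_{1-i,1-j}$ has as its quotient $S^3$ minus one ball for each $e$. The branch set consists of the edges of the medial graph. The involution extends over each $V_e$, with quotient a rational tangle. So $M(G,\mu)$ is the double branched cover described in §1. The slope $x_e$ corresponds to the smoothing that merges the two black regions, and $x_e^*$ to the other smoothing.

If $G$ is simple and 3-connected, the primal–dual circle packing theorem [BS] realizes its medial graph as the 1-skeleton of a right-angled ideal hyperbolic polyhedron. The interior of $X$ is then hyperbolic of finite volume.

**The fundamental group.** The union of $P_{00}$ and a collar of $\partial X$ has fundamental group $\ast_e\,\mathbb Z^2$. The ball $P_{10}$ is attached along a ribbon neighbourhood of $G$, and $P_{01}$ along one of $G^*$. Finally $P_{11}$ is a 3-cell. Hence
$$\pi_1X=\big\langle x_e,x_e^*\ \big|\ [x_e,x_e^*],\ \text{cycles of }G\text{ read in the }x_e,\ \text{cycles of }G^*\text{ read in the }x_e^*\big\rangle. \tag{1}$$
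To obtain $\pi_1M(G,\mu)$, add the relations $\mu_e=1$.

**Cost.** Let $<$ be a linear order on $E$, and order the dual edges in the same way. Let $Z_e\subset H_1(\partial_eX;\mathbb Z)$ be the subgroup generated by

* $x_e$, if the ends of $e$ are joined in $G$ by edges earlier than $e$;
* $x_e^*$, if the ends of $e^*$ are joined in $G^*$ by edges earlier than $e^*$.

Call $e$ *free* if $Z_e$ contains a class $\lambda$ with $\lambda\cdot\mu_e=\pm1$. The *cost* of the order is the number of edges that are not free. Define $c(G,\mu)$ to be the minimum cost over all orders.

## 3. The upper bound

**Proposition 1.** $g(M(G,\mu))\le c(G,\mu)$.

*Proof.* Fix an order $e_1<e_2<\cdots$. Let $G_k$ consist of all vertices of $G$ and the first $k$ edges. Choose ribbon neighbourhoods $B_k$ of $G_k$ in $\partial P_{10}$ with $B_k\subset\operatorname{int}B_{k+1}$. Take $B_k$ inside the union of the black polygons and the first $k$ squares.

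Suppose that the ends of $e_k$ are joined in $G_{k-1}$. By planarity the two sides of $e_k$ lie on different components of $\partial B_k$. Choose one of these components. It crosses the square of $e_k$ exactly once. The curves chosen for different $k$ are disjoint, so they bound disjoint properly embedded discs $D_k\subset P_{10}$. Construct discs $D_k^*\subset P_{01}$ from $G^*$ in the same way.

Put $W_0=P_{00}$. To obtain $W_k$ from $W_{k-1}$, first add thin neighbourhoods of those of $D_k,D_k^*$ that exist, and then add $V_{e_k}$.

The boundary of each of these discs meets $W_{k-1}$ in a single arc. Its neighbourhood is therefore a ball attached along a disc, which does not change the homeomorphism type. The solid torus $V_{e_k}$ is then attached along its square in $P_{00}$ together with zero, one or two strips. There are three cases.

* *$Z_{e_k}=0$.* The attaching region is a disc. The effect is to add one 1-handle.
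* *$Z_{e_k}$ has rank one.* The attaching region is an annulus whose core generates $Z_{e_k}$. The effect is to add one 1-handle and one 2-handle. If $e_k$ is free, the annulus is longitudinal in $V_{e_k}$ and no handles are needed.
* *$Z_{e_k}$ has rank two.* The attaching region is a once-punctured torus, so it contains a meridian of $V_{e_k}$. The effect is to add one 2-handle.

Thus $W_{|E|}$ has a handle decomposition with one 0-handle, one 1-handle for each non-free edge, and some 2-handles.

Its complement consists of $P_{11}$ and the balls into which the discs cut $P_{10}$ and $P_{01}$. These balls are glued along polygons. So the complement is a union of handlebodies, and it can be added using only 2-handles and 3-handles. The 0-handle and the 1-handles then form one side of a Heegaard splitting whose genus is the cost of the order. ∎

## 4. Levelling all cores simultaneously

Write $\|\varphi\|$ for the Thurston norm [Th].

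**Proposition 2.** *Let $X$ be a compact orientable 3-manifold whose interior is hyperbolic of finite volume. Let $M$ be obtained by filling all its boundary tori along slopes $\mu_j$, and let $L\subset M$ be the link of cores. Let $S$ be a Heegaard surface of $M$ of genus $g$. Suppose that some $\varphi\in H^1(X;\mathbb Z)$ satisfies*
$$|\varphi(\mu_j)|>36(g+2)\|\varphi\|\quad\text{for all }j. \tag{2}$$
*Then $L$ can be isotoped so that its components lie on distinct parallel copies of $S$.*

*Proof.* Choose a norm-minimizing surface $Q$ dual to $\varphi$ with no null-homologous components. Since $X$ is hyperbolic, $Q$ is incompressible and boundary-incompressible, and each component has negative Euler characteristic. We have $|\chi(Q)|=\|\varphi\|$.

By (2), $Q$ has non-meridional boundary on every torus. Make $\partial Q$ transverse to the meridian circles of a tubular neighbourhood $\nu(L)$. Each meridian of the $j$th torus then meets $\partial Q$ at least $|\varphi(\mu_j)|$ times.

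**Step 1: a minimal position.** Let $h:M\to[0,1]$ be the height function of the splitting, with level surfaces $S_t$ for $0<t<1$. Consider positions of $L$ in $h^{-1}(0,1)$ in which each component is either level or has Morse height function. Require the heights of the level components and of the critical points to be distinct. Minimize lexicographically:

1. the number of non-level components;
2. the number of their critical points;
3. the number of pairs consisting of a minimum and a higher maximum.

Let $L'$ be the union of the non-level components. Suppose that $L'\neq\emptyset$.

Choose consecutive critical values $t_-<t_+$ of $h|L'$, the first a minimum and the second a maximum. Put $J=[t_-+\delta,t_+-\delta]$ with $\delta$ small. Take $\nu(L')$ so that over $J$ it is a union of level meridian discs.

Take the tubes around the level components thin and in disjoint height ranges. Perturb them so that $h$ has four nondegenerate critical points on the boundary of each. A generic level meets the union of these tubes in at most one disc or annulus. Put $Q$ in general position, so that over $J$ the critical points of $h|Q$ and $h|\partial Q$ and the level components all have different heights.

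Let $t\in J$ be regular. Call an arc $\alpha$ of $Q\cap S_t$ *high* if it cuts off a disc from $Q$ whose remaining boundary arc lies on $\partial\nu(L')$ and has interior above $S_t$. Define *low* in the same way, with "below" in place of "above".

Near each of the two chosen critical points of $L'$, rotate $Q$ about $L'$ so that one sheet lies on the concave side of $L'$. For small $\delta$ and a thin tube, there is then a low arc at the bottom of $J$ and a high arc at the top.

**Step 2: no level has both a high and a low arc.** Suppose that $S_t$ has both. The two discs that they cut off from $Q$ are disjoint. Extend them radially to $L'$. They guide an isotopy of $L$ that replaces a component of $L'\cap\{h\ge t\}$ and a component of $L'\cap\{h\le t\}$ by two arcs in $S_t$ with disjoint interiors. The rest of $L$, including the level components, does not move.

If the two arcs share both endpoints, one more component has become level. If they share exactly one endpoint, their union can be made monotone, and the number of critical points drops.

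If they are disjoint, perturb the first to have a single maximum just below $t$, and the second to have a single minimum just above $t$. Then either the number of critical points drops, or a maximum has been lowered and a minimum raised past each other. In the latter case the third complexity drops. Every case contradicts minimality.

**Step 3: some regular level has neither.** Otherwise there is a critical value $t_0\in J$ with a low arc at $t_0-\epsilon$ and a high arc at $t_0+\epsilon$. We consider the type of the critical point.

An interior centre does not change the arcs, so it contradicts Step 2.

A critical point of $h|\partial Q$ over $J$ lies on the tube of a level component. On one side of $t_0$ the intersection $Q\cap S_t$ has two more endpoints on that tube. Every arc on that side with both ends on $\partial\nu(L')$ persists to the other side. This again contradicts Step 2.

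It remains to consider an interior saddle. Co-orient $Q$ so that its positive side is upward at the saddle. This is the only tangency in the slab $h^{-1}[t_0-\epsilon,t_0+\epsilon]$. So the slab has a product structure in which $\nu(L')$ is vertical and the vertical lines cross $Q$ positively.

For small $\epsilon$ each vertical segment meets $Q$ at most once. The high arc and the low arc therefore have disjoint projections to $S_{t_0}$. Isotope $L$ along the two discs, and then move the two resulting horizontal arcs vertically into $S_{t_0}$. This gives the configuration excluded in Step 2.

**Step 4: counting arcs.** Choose a generic $t\in J$ with no high or low arc, and put $R=S_t\cap X$. It is obtained from $S_t$ by removing $b\ge2$ meridian discs and at most one further disc or annulus.

Every arc of $R\cap Q$ with an end on $\partial\nu(L')$ is essential in $Q$. Otherwise an outermost arc in the disc that it cuts off would be high or low. Since $Q$ is two-sided, incompressible and boundary-incompressible, such an arc is not homotopic rel endpoints into $\partial X$. In particular it is also essential in $R$.

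On a connected surface with $\chi<0$, disjoint essential arcs form at most $3|\chi|$ parallel classes. On an annulus they form at most one. So our arcs form at most $3\|\varphi\|$ classes in $Q$, and at most
$$6g+3(b+2)-3\le3(g+2)b$$
classes in $R$. For oriented arcs there are thus at most $36(g+2)b\|\varphi\|$ pairs of classes.

By (2), more than this many oriented arcs start on $\partial\nu(L')$. Hence two distinct oriented arcs $\alpha,\alpha'$ are parallel both in $R$ and in $Q$.

Lift $\alpha$ to the universal cover of $X$. The lift joins two distinct horospheres $\mathcal H,\mathcal H'$. Each of the two parallelisms carries it to a lift of $\alpha'$ from $\mathcal H$ to $\mathcal H'$. These two lifts of $\alpha'$ coincide, because no nontrivial deck transformation preserves both horospheres.

The distinct initial points of the lifts of $\alpha$ and $\alpha'$ therefore lie on a common lifted meridian and on a common lifted component of $\partial Q$. But $\partial Q$ is transverse to the meridian fibration, so these two lines in $\mathcal H$ meet only once. This contradiction shows that $L'=\emptyset$. ∎

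## 5. The lower bound

In this section $G$ is simple and 3-connected, so $X$ is hyperbolic.

**Proposition 3.** *If the cores of the $V_e$ lie on distinct levels of a genus $g$ Heegaard splitting of $M(G,\mu)$, then $g\ge c(G,\mu)$.*

*Proof.* Order $E$ by the heights of the cores. Put $H=H_1(X;\mathbb Q)$. Let $H_{<e}$ be the span of all $x_f,x_f^*$ with $f<e$, and define $H_{\le e}$ similarly.

By (1), $H=A\oplus A^*$, where $A$ is $\mathbb Q^E$ modulo the cycles of $G$ and $A^*$ is the same space for $G^*$. In $A$, an edge lies in the span of a set of edges exactly when that set joins its ends. The same holds in $A^*$. Hence, for $\lambda\in H_1(\partial_eX;\mathbb Z)$,
$$\lambda\in H_{<e}\iff\lambda\in Z_e. \tag{3}$$

Let $U\subset H$ be the image of the first homology of a Heegaard handlebody lying below all the cores. Then $\dim U\le g$.

Pushing the core of $V_e$ downwards gives a curve $\lambda_e\subset\partial_eX$ with $\lambda_e\cdot\mu_e=\pm1$. The vertical annulus from $\lambda_e$ down to the handlebody meets only earlier cores. Therefore $\lambda_e\in U+H_{<e}$.

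If $e$ is not free, then $\lambda_e\notin H_{<e}$ by (3). Write $\lambda_e=u+v$ with $u\in U$ and $v\in H_{<e}$. Then $u\in H_{\le e}$ and $u\notin H_{<e}$. So $\dim(U\cap H_{\le e})$ increases at every non-free edge, and the cost of the order is at most $g$. ∎

*Proof of Theorem C.* The inequality is Proposition 1. In particular $g(M(G,\mu))\le|E|$.

Neither $G$ nor $G^*$ has loops, so each $H_1(\partial_eX;\mathbb R)$ injects into $H_1(X;\mathbb R)$. Give it the norm $|\alpha x_e+\beta x_e^*|=|\alpha|+|\beta|$. For each tuple $(w_e)$ of unit vectors there is an integral class $\varphi$ with all $\varphi(w_e)\ne0$.

The set of such tuples is compact. So there are a finite set $\Phi$ of integral classes and an $\varepsilon>0$ with the following property: for any slopes, some $\varphi\in\Phi$ satisfies $|\varphi(\mu_e)|\ge\varepsilon|\mu_e|$ for all $e$.

Thus (2) holds for a minimal genus splitting once all $|\mu_e|$ exceed a constant depending only on $G$. Propositions 2 and 3 finish the proof. ∎

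## 6. The Takahashi graphs

Fix $n,N\ge2$. Take vertices $F_{i,t}$ with $0\le i\le N+1$, $t\in\mathbb Z/2n$ and $i+t$ odd. Identify all the $F_{0,t}$ to one pole of $S^2$, and all the $F_{N+1,t}$ to the other.

A *site* is a pair $(i,t)$ with $1\le i\le N$ and $i+t$ even. Two edges cross at this site:
$$\text{the radial edge }F_{i-1,t}F_{i+1,t},\qquad\text{the circular edge }F_{i,t-1}F_{i,t+1}.$$
The vertices with $i$ even span a graph $G=G_{n,N}$, and those with $i$ odd span $G^*$. The edges of $G$ correspond to the $Nn$ sites. The circular edges with a given $i$ form an $n$-cycle, which we call *ring $i$*. For $n\ge3$, $G$ is the graph of a convex polytope, so it is simple and 3-connected.

At each site, rename the basis $\{x_e,x_e^*\}$ as $\{y,a\}$, where $y$ belongs to the radial edge and $a$ to the circular edge.

The medial graph is the projection of a closed braid on $N+1$ strings, in which strings $i$ and $i+1$ cross at each site $(i,t)$. Hence, by [MV1, Theorem 3], the manifolds $M(G_{n,2m},\mu)$ are exactly the generalized Takahashi manifolds. The surgery coefficient $p/q$ corresponds to the slope $py\pm qa$; compare (1) with the proof of [MV1, Theorem 1]. The signs play no role below.

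The next lemma is [MV1, Theorem 8] when $N$ is even. We also need it for $N$ odd. A double cover description in that case appears in [MV2, §2].

**Lemma 4.** *With slope $y+q_ia$ at every site $(i,t)$, the manifold $M(G_{n,N},\mu)$ is $\Sigma_n([\pm2q_1,\dots,\pm2q_N])$. The signs depend only on conventions.*

*Proof.* First take all slopes equal to $y$, and read the diagram in the direction of increasing $i$. It is a plat with $2n$ vertical strands. On a level sphere the $2n$ punctures divide the equator into arcs $I_t$. Let $S$ be the double branched cover of that sphere, and let $c_t\subset S$ be the preimage of $I_t$.

The core at $(i,t)$ is $c_t\times\{i\}$, and its surface framing is $a$. So changing the slope to $y+q_ia$ reglues level $i$ by the $\pm q_i$th power of the Dehn twist along $c_t$.

The rotation $t\mapsto t+2$ acts on each of the four copies of $P$, and hence on the manifold, with order $n$. It has four fixed points on $S$, and the quotient of $S$ is a sphere. The two end handlebodies have as quotients balls with trivial two-string tangles as branch sets.

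The curves $c_t$ map homeomorphically onto two curves $\bar c_0,\bar c_1$, according to the parity of $t$. These meet twice, and each separates the four branch points into pairs. The strings of the bottom tangle are separated by a disc bounded by $\bar c_0$, and those of the top tangle by a disc bounded by $\bar c_{N+1}$ (indices mod 2).

The regluing at level $i$ descends to $\pm q_i$ full twists along $\bar c_i$. So the branch set is the stated 4-plat. Orient it so that every meridian has monodromy $1\in\mathbb Z/n$. Since the curves $\bar c_i$ lift, this can be done with antiparallel strands in each twist region. ∎

For an order on the sites, define
$$c_0(<)=\#\{\text{sites whose circular edge has ends not joined by earlier edges}\}.$$
Suppose that all slopes have the form $y+qa$. A site is free if $a\in Z_e$, and when $|q|\ge2$ it is free only in that case. Hence
$$g(M(G,\mu))\le c(G,\mu)\le\min c_0,\qquad\text{with }c(G,\mu)=\min c_0\text{ if all }|q|\ge2. \tag{4}$$

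**Lemma 5.** *We have $\min c_0\le n-1$. If $N=2m$, then $\min c_0\le\gamma(n,m)$.*

*Proof.* Let $i\ge2$. The site $(i,t)$ is not counted by $c_0$ if it comes after $(i-1,t\pm1)$ and, when $i\ge3$, after $(i-2,t)$. Indeed, these sites supply the path
$$F_{i,t-1},\ F_{i-2,t-1},\ F_{i-2,t+1},\ F_{i,t+1},$$
whose middle vertices coincide when $i=2$. So if we order the sites by increasing $i$, only $n-1$ sites of ring 1 are counted.

Now let $N=2m$ and $k=\lfloor n/(N+1)\rfloor\ge1$. For $s=0,\,2(N+1),\dots,2(k-1)(N+1)$, let $\Delta_s$ be the triangle of sites $(i,t)$ with $|t-s|\le N-i$. List these $k$ disjoint triangles first, each by increasing $i$. Then list the remaining sites by increasing $i$. Again only sites with $i=1$ can be counted.

Each $\Delta_s$ contains $N$ such sites. They join the $N+1$ vertices $F_{1,s-N},\dots,F_{1,s+N}$. The radial edges at $(2,s),(4,s),\dots,(N,s)$ join these vertices to the pole $F_{N+1}$.

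After the triangles, the vertices of ring 1 therefore lie in at most $n-k(N+1)+1$ components. At most $n-k(N+1)$ further sites are counted. The total is at most $kN+n-k(N+1)=n-k$. ∎

Lemmas 4 and 5, together with (4), prove **Theorem A(1)**.

## 7. Lower bounds for the rank

Label the vertices $F_{i,t}$ by elements $u_{i,t}$ of a group, with both poles labelled $1$. At the site $(i,t)$ put
$$y\mapsto u_{i-1,t}^{-1}u_{i+1,t},\qquad a\mapsto u_{i,t-1}^{-1}u_{i,t+1}.$$
The cycle relations in (1) hold automatically. So we obtain a homomorphism from $\pi_1\Sigma_n(K)$ provided that $ya^{q_i}\mapsto1$ at every site. This condition also implies the commutator relation.

*Proof of Theorem A(3).* Put $N=2m$ and $r=nN/(N+1)$. Let $\ell$ be an odd prime dividing all the $q_i$. Let $D$ be the group of maps $v\mapsto w\pm v$ of $\mathbb F_\ell^{\,r-1}$. We call its elements translations or reflections according to the sign.

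The group $D$ is generated by the $r$ reflections in affinely independent points. It has rank $r$. Indeed, any generating set can be changed, without changing its size, into one reflection together with translations, and these translations must span $\mathbb F_\ell^{\,r-1}$.

Let $\eta(t)\in\{0,\dots,N+1\}$ be the distance from $t$ to $2(N+1)\mathbb Z$. This is well defined on $\mathbb Z/2n$ because $N+1$ divides $n$. Note that $\eta(t)\equiv t\pmod 2$.

The values of $t$ with $1\le\eta(t)\le N$ split into $r$ pairs of consecutive integers, on each of which $\eta$ takes the values $2j-1$ and $2j$ for some $j$. Assign the $r$ generating reflections bijectively to these pairs. Let $z_t$ be the reflection assigned to the pair containing $t$. Put
$$u_{i,t}=\begin{cases}z_t&\text{if $i$ is even and $i>\eta(t)$, or $i$ is odd and $i<\eta(t)$},\\1&\text{otherwise.}\end{cases}$$
The first case never occurs at a pole, or when $\eta(t)\in\{0,N+1\}$. Now consider a site $(i,t)$.

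* Suppose $i\ne\eta(t)$. Then $|i-\eta(t)|\ge2$, so $y\mapsto1$. The labels $u_{i,t\pm1}$ are both trivial or both reflections. So $a$ maps to a translation, and $a^{q_i}\mapsto1$.
* Suppose $i=\eta(t)$. Then $y\mapsto z_t$. Exactly one of $u_{i,t\pm1}$ is nontrivial, namely the one at the partner of $t$. So $a\mapsto z_t$, and $ya^{q_i}\mapsto1$ because $q_i$ is odd.

Thus $\pi_1\Sigma_n(K)$ maps onto $D$ and has rank at least $r$. By A(1) the genus is at most $r$. ∎

*Proof of Theorem A(4).* For $N=2$ there is exactly one vertex other than the poles for each $t$. Call its label $u_t$. The presentation becomes
$$\big\langle u_t\ (t\in\mathbb Z/2n)\ \big|\ u_t=(u_{t-1}^{-1}u_{t+1})^{\varepsilon_t}\big\rangle,$$
where $\varepsilon_t$ depends only on the parity of $t$ and $|\varepsilon_t|\ge3$.

Let $r=\lfloor2n/3\rfloor\ge3$. Kill $r$ of the generators so that the remaining ones form $r$ blocks of length two or three. Let $\varepsilon,\varepsilon'$ be the first two exponents in a block.

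* A block of length two becomes $(z^\varepsilon,z)$, with $z^{1+\varepsilon\varepsilon'}=1$.
* A block of length three becomes $(z^\varepsilon,z,z^{-\varepsilon})$, with $z^{1+2\varepsilon\varepsilon'}=1$.

So the quotient has the form
$$\Gamma=\big\langle z_1,\dots,z_r\ \big|\ z_j^{k_j},\ (z_j^{\alpha_j}z_{j+1}^{\beta_j})^{l_j}\quad(j\in\mathbb Z/r)\big\rangle,$$
where $k_j,l_j\ge3$, $\alpha_j$ is prime to $k_j$, and $\beta_j$ is prime to $k_{j+1}$.

Give $\mathfrak{sl}_2(\mathbb C)$ the nondegenerate form $\langle v,w\rangle=-\frac12\operatorname{tr}(vw)$. For unit vectors $v_j$, put
$$z_j\mapsto\cos(2\pi/k_j)\,I+\sin(2\pi/k_j)\,v_j\in SL_2(\mathbb C).$$
The trace of $z_j^{\alpha_j}z_{j+1}^{\beta_j}$ is a nonconstant affine function of $\langle v_j,v_{j+1}\rangle$.

These $r$ inner products can be prescribed arbitrarily. For $r=3$, every complex symmetric $3\times3$ matrix is a Gram matrix. For $r\ge4$, use the fact that there is a unit vector having any prescribed inner products with a given orthonormal pair. Start with $v_1\perp v_3$ and choose $v_2$. Then choose $v_4,\dots,v_{r-1}$ successively, each orthogonal to $v_1$, and finally choose $v_r$.

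So we may arrange that these traces equal $2\cos(2\pi/l_j)$. Each relator then has the form $w^k$, where the image of $w$ has order $k$ and no eigenvalue $1$. Thus $\mathbb C^2$ is a $\Gamma$-module on which $1+w+\dots+w^{k-1}=0$.

It follows that every assignment of vectors to the $z_j$ extends to a cocycle, so $\dim Z^1(\Gamma;\mathbb C^2)=2r$. A cocycle is determined by its values on any generating set, so $\Gamma$ has rank at least $r$. The upper bound is A(1). ∎

## 8. The minimum cost

Fix an order on the sites. Let $T_{\min}$ be the set of edges of $G$ whose ends are not joined by earlier edges. Let $T_{\max}$ be the set of those whose ends are not joined by later edges. Both are spanning trees.

We use two standard facts about these trees.

* $T_{\min}$ is the unique spanning tree such that each edge outside it is the latest edge of its fundamental cycle. The same holds for $T_{\max}$ with "earliest".
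* By planar duality, the ends of $e^*$ are joined by earlier edges if and only if $e\in T_{\max}$.

The radial edges of $G$ form $n$ paths starting at the pole $F_0$, which we call *rays*. The circular edges of $G^*$ are dual to the radial edges of $G$. Therefore
$$c_0=\#\{\text{circular edges in }T_{\min}\}+\#\{\text{radial edges of $G$ not in }T_{\max}\}. \tag{5}$$

**Proposition 6.** *Let $n\ge3$. Then $\min c_0=n-1$ if $N$ is odd, and $\min c_0=\gamma(n,m)$ if $N=2m$.*

*Proof.* Lemma 5 gives the upper bounds.

If $N$ is odd, every ray joins the two poles. So $T_{\max}$ contains at most one whole ray, and (5) gives $c_0\ge n-1$.

Let $N=2m$. The rays now form a spanning tree. Hence $T_{\min}$ contains exactly as many circular edges as it omits radial edges. For a ray $\rho$ put
$$f(\rho)=|\rho\setminus T_{\min}|+|\rho\setminus T_{\max}|.$$
Then (5) says that $c_0=\sum_\rho f(\rho)$. Call $\rho$ *full* if $f(\rho)=0$. If at most one ray is full, then $c_0\ge n-1$.

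Otherwise the full rays cut $G$ into sectors, each bounded by two distinct full rays. Let $Y$ be such a sector, including its boundary rays, and suppose that it has $d-1$ interior rays. Let $f(Y)$ be the sum of $f$ over its rays. We claim that
$$f(Y)\ge\frac{2md}{2m+1}. \tag{6}$$

Both trees restrict to spanning trees of $Y$. Indeed, once the tree path from a vertex of $Y$ to the pole reaches a boundary ray, it follows that ray.

Put $n'=2d(2m+1)$. Build $G_{n',2m}$ from $2(2m+1)$ copies of $Y$, each the reflection of the previous one in a boundary ray. Pull back the order from $Y$, and break ties arbitrarily.

The copies of $T_{\min}\cap Y$ form a spanning tree of $G_{n',2m}$. Each of its fundamental cycles lies in a single copy of $Y$, where there were no ties. So this tree is the $T_{\min}$ of the new order. The same holds for $T_{\max}$. The new order therefore has
$$c_0=2(2m+1)f(Y).$$

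Now give every site of $G_{n',2m}$ the slope $y+3a$. By (4) and Theorem A(3), every order on this graph has
$$c_0\ge\frac{2mn'}{2m+1}=4md.$$
This proves (6).

The numbers $d$ for the sectors add up to $n$. Summing (6) gives $c_0\ge 2mn/(2m+1)$. Since $c_0$ is an integer, in both cases $c_0\ge\gamma(n,m)$. ∎

*Proof of Theorem A(2) and of the statement for links.* For $n=2$ the cover is a lens space other than $S^3$, so its genus is one. Let $n\ge3$, and suppose that all $|q_i|\ge72Nn^2$. By (4) and Proposition 6, it suffices to show that $g=g(\Sigma_n(K))$ is at least $c(G,\mu)$. This is clear if $g\ge n-1$, so assume that $g\le n-2$.

Label the vertices $F$ of $G$ and $G^*$ by numbers $\xi(F)\in\{-1,0,1\}$, so that neighbours on each ring have different labels. Differences of labels along edges define a class $\varphi\in H^1(X;\mathbb Z)$. At every site $|\varphi(a)|\ge1$ and $|\varphi(y)|\le2$. Hence
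$$|\varphi(\mu_e)|\ge72Nn^2-2.$$

The two copies in $X$ of the polygon of $F$ form a properly embedded sphere with $\deg F$ holes. Call it $Q_F$. With suitable orientations, $\varphi$ is dual to $\sum_F\xi(F)[Q_F]$. By Euler's formula,
$$\|\varphi\|\le\sum_F(\deg F-2)=4|E|-2(|E|+2)=2Nn-4.$$
Thus $36(g+2)\|\varphi\|\le72Nn^2-144n$, and (2) holds. Propositions 2 and 3 give $g\ge c(G,\mu)$. ∎

*Proof of Theorem B.* In $G=G_{n,2m}$, let $T$ consist of one ray $\rho$ and, on each ring of $G$, all edges except one edge incident with $\rho$. Both $T$ and its complement are spanning trees of $G$. So the duals of the edges of $T$ form a spanning tree of $G^*$.

List the $mn$ edges of $T$ first. Every later edge has $Z_e=H_1(\partial_eX)$ and is free. Proposition 1 gives $g(T_{n,m})\le mn$.

If $\mu_e\equiv x_e^*$ modulo a prime $\ell$ for all $e$, then (1) gives $\dim H_1(T_{n,m};\mathbb F_\ell)=mn$. So the bound is sharp for the rank.

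For $n\ge3$ and long slopes, Theorem C gives $g(T_{n,m})=c(G,\mu)$. It remains to evaluate the three listed cases.

* *All $|p|,|q|\ge2$.* An edge is free only if $Z_e$ has rank two. So none of the $mn$ edges of $T_{\min}$ is free, and $c(G,\mu)=mn$.
* *All $|p|=1$.* Here (4) and Proposition 6 give $c(G,\mu)=\gamma(n,m)$.
* *All $|q|=1$.* Since the slopes are long, $|p|\ge2$, so a site is free only if $y\in Z_e$. Every spanning tree of $G$ or of $G^*$ has at least $m$ radial edges. Applying this to the trees $T_{\min}$ of both graphs gives $c(G,\mu)\ge2m$. The branch link is a closed braid on $2m+1$ strings, so the genus is at most $2m$. ∎
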